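\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{quest}[prop]{Question}
\newtheorem{definition}{Definition}

\begin{document}

\title{Hilbert series of generic algebras\\ with many generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $R$ be a graded associative algebra with $n$ generators of degree one and
$r_d$ defining relations of degree $d$, for $d\ge 2$. By the theorem of Golod and
Shafarevich~\cite{gs}, its Hilbert series satisfies the coefficientwise inequality
\begin{equation}\label{GS}
 R(z)\ \ge\ \Bigl[\bigl(1-nz+\textstyle\sum_d r_dz^d\bigr)^{-1}\Bigr].
\end{equation}
The brackets mean that the first non-positive coefficient and all later ones are
replaced by zeros. Anick~\cite{an1,an2} conjectured that~(\ref{GS}) is an equality
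for generic quadratic algebras.

Here we prove that, for a generic algebra, (\ref{GS}) is an equality up to any given
degree $q$ as soon as $n$ is large in terms of $q$ (Theorem~\ref{main}). The numbers
and the degrees of the relations are arbitrary, and so is the infinite ground field.

A generic algebra with $r$ quadratic relations is Koszul exactly when $r\le n^2/4$ or
$r\ge 3n^2/4$, see~\cite{an1,pp}. Piontkovski~\cite[Section~3]{pi}, who used Koszul
filtrations to study Hilbert series, showed that its generic flag lies in such a
filtration exactly when $r<n$ or $r>n^2-n$. Anick proved his conjecture for
$r\le n^2/4$, for $r\ge n^2/2$, and in degree three. So the difficult range,
$n^2/4<r<n^2/2$, is one where Koszul methods do not apply.

Cameron and Iyudu~\cite{ci} verified some cases with $n\le7$, and Iyudu and
Shkarin~\cite{is1} proved the conjecture for $r\ge 4(n^2+n)/9$. The closest earlier
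work is~\cite{is2}. By~(\ref{GS}), a quadratic algebra with $R_q=0$ has at least
$\varphi_qn^2$ relations, where $\varphi_q=\frac14\cos^{-2}\frac{\pi}{q+1}$. It is shown
in~\cite{is2} that $\varphi_qn^2+O(n)$ relations suffice, and conjectured that
$\lceil\varphi_qn^2\rceil$ do. The exact value is obtained there for $q=4$ when $n$ is
a Fibonacci number, and in~\cite{is3} for $q=5$. The commutative counterpart of our
problem is Fr\"oberg's conjecture. For forms of degree $d$ in many variables, it is
proved up to degree $2d-1$ in~\cite{bdl}.

Our theorem shows that Anick's conjecture holds, in all degrees, whenever
$r\ge(\frac14+\varepsilon)n^2$ and $n$ is large in terms of $\varepsilon$. There is a
similar statement for relations of any fixed degree (Corollary~\ref{whole}). It also
proves the conjecture of~\cite{is2} for each $q$ and all large $n$
(Corollary~\ref{nilp}). We do not settle Anick's conjecture completely. The method says
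nothing for small $n$, and when $r$ is very close to $n^2/4$ it gives only an initial
segment of the series.

\medskip

The proof starts from position-dependent monomial relations without overlaps. In the
quadratic case this pattern underlies~\cite{is2}, which builds on the work of
Wisliceny~\cite{w}. The pattern uses up all the relations only if certain ratios are
integers, and the problem is to lose nothing in rounding them. We perturb the monomial
relations so that they act as the instructions of a small linear machine. The use of
relations as instructions goes back to Post~\cite{post}. The consequences of the
relations left over by rounding are then counted exactly. Some of them are distinct
words. The machine multiplies the others by a matrix without zero minors, which puts
them in general position. This matrix has about $n^{q-1}$ rows, but the fast Fourier
transform~\cite{ct} factors it into $O(\log n)$ steps that the machine can perform.

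The paper is organized as follows. In section~\ref{sgen}, we state the theorem and
reduce it to a critical case. In section~\ref{schain}, we allow the relations to depend
on their position in a word, and show how to remove this dependence.
Section~\ref{smatrix} provides the matrix, and section~\ref{snum} deals with the
rounding. The relations are constructed in section~\ref{sconstr}, and the proof is
completed in section~\ref{sproof}. Corollaries are collected in section~\ref{scor},
and open problems in section~\ref{squest}.

\section{Generic algebras}\label{sgen}

Let $k$ be an infinite field, $X$ a set of $n$ letters, and $F$ the free algebra on $X$,
over $k$ or over an extension of $k$. A {\it type} is a finite sequence
$r=(r_2,r_3,\dots)$ of non-negative integers. An {\it algebra of type $r$} is the quotient
of $F$ by an ideal generated by $r_d$ forms of degree $d$ for each $d$. The forms need not
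be independent. A property holds for a {\it generic} algebra if it holds on a non-empty
Zariski open subset of the space of coefficients of these forms.

For a finite sequence $s=(s_2,s_3,\dots)$ of non-negative reals, let $a_j(s)$ be the
coefficients of $(1-nz+\sum s_dz^d)^{-1}$. Thus $a_0(s)=1$ and
\begin{equation}\label{rec}
 a_j(s)=na_{j-1}(s)-\sum_{2\le d\le j}s_da_{j-d}(s).
\end{equation}
Put $b_j(r)=a_j(r)$ if $a_0(r),\dots,a_j(r)$ are all positive, and $b_j(r)=0$ otherwise.
Then~(\ref{GS}) says that $\dim R_j\ge b_j(r)$ for every algebra of type $r$.

\begin{theorem}\label{main}
For every $q$ there is a number $n_0(q)$ with the following property. If $n\ge n_0(q)$,
then for every infinite field $k$ and every type $r$, a generic algebra $R$ of type $r$
with $n$ generators satisfies
$$\dim R_j=b_j(r)\quad\mbox{for all } j\le q.$$
\end{theorem}

We shall use the following monotonicity:
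\begin{equation}\label{mon}
\begin{array}{c}
\mbox{if $s_d\le s'_d$ for all $d$, and $a_j(s')>0$ for all $j<q$,}\\
\mbox{then $a_j(s)\ge a_j(s')$ for all $j\le q$.}
\end{array}
\end{equation}
Indeed, the two generating series are related by $A=\sum_{m\ge0}g^m(A')^{m+1}$, where
$g=\sum(s'_d-s_d)z^d$.

\begin{prop}\label{crit}
Let $q\ge2$, and let $n$ be large in terms of $q$. Let $s=(s_2,\dots,s_q)$ be a sequence
of non-negative reals with $a_j(s)>0$ for $j<q$ and $a_q(s)=0$. Put
$r_d=\lceil s_d\rceil$, and suppose that $a_q(r)\le0$. Then over some extension of $k$
there is an algebra $R$ of type $r$ with $R_q=0$.
\end{prop}

\begin{proof}[Deduction of Theorem~\ref{main}]
The number $n^j-\dim R_j$ is the rank of a matrix whose entries are zeros and coefficients
of the relations. Its minors are polynomials over the prime field. So it suffices to find,
for each degree separately, one algebra over an extension of $k$ that attains the bound.
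Call this degree $q$, and discard the relations of higher degree.

If $a_j(r)\le0$ for some $j<q$, replace $q$ by the least such $j$. Thus we may assume that
$a_j(r)>0$ for $j<q$. If $a_q(r)>0$, add $a_q(r)$ relations of degree $q$. If the resulting
algebra vanishes in degree $q$, then deleting these relations gives an algebra with
$\dim R_q\le a_q(r)$. Hence we may also assume that $a_q(r)\le0$, and we need $R_q=0$.

Choose $t\in(0,1]$ with $a_q(tr)=0$. Put $s=tr$ and $r'_d=\lceil s_d\rceil\le r_d$.
By~(\ref{mon}), $a_j(s)\ge a_j(r')>0$ for $j<q$, and $a_q(r')\le a_q(s)=0$. Apply
Proposition~\ref{crit} to $s$ and $r'$, and add arbitrary relations to reach the type $r$.
\end{proof}

Sections~\ref{schain}--\ref{sproof} are devoted to the proof of Proposition~\ref{crit}.
All constants, including those implied by $O(\cdot)$, depend on $q$ only.

\section{Chains of relations}\label{schain}

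The positions $1,\dots,q$ in a word of length $q$ will be called {\it places}.

\begin{definition}
A chain of type $r$ over a field $K$ consists of $r_d$ nonzero forms of degree $d$ for each
pair $2\le d\le j\le q$. These forms are said to end at the place $j$. The quotient $Q$ of
the chain is the quotient of $F_q$ by the sum of all subspaces $F_{j-d}fF_{q-j}$, where $f$
has degree $d$ and ends at $j$.
\end{definition}

If the forms do not depend on $j$, then $Q$ is the component $R_q$ of an algebra of type $r$.

Suppose that linear orders $<_1,\dots,<_q$ on $X$ are given. We extend $<_j$ to words of a
fixed length $d\le j$ as follows. Put two words at the places $j-d+1,\dots,j$, find the last
place where they differ, and compare the letters there in the order of that place. A
right-to-left comparison is also used in~\cite{is2}.

\begin{definition}\label{thread}
Let $f_d,\dots,f_q$ be nonzero forms of degree $d$, and let $m_j$ be the $<_j$-smallest
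monomial of $f_j$. This sequence is called a thread if $\{d,\dots,q\}$ can be cut into
intervals so that $m_j$ is constant on each interval and, for all $i<j$:

(a) if $i,j$ lie in the same interval, then $u<_jm_j$ for every monomial $u\ne m_j$ of $f_i$;

(b) otherwise, the last letter of every monomial of $f_i$ is $<_j$-smaller than the last
letter of $m_j$.
\end{definition}

\begin{prop}\label{glue}
Suppose that a chain of type $r$ over $K$ has $Q=0$. Suppose also that, for each $d$, its
forms of degree $d$ can be distributed into $r_d$ threads $f_d,\dots,f_q$, with $f_j$ ending
at $j$. Then there is an algebra $R$ of type $r$ over $K(\tau)$ with $R_q=0$.
\end{prop}

\begin{proof}
Let $\nu_i:X\to\{1,\dots,n\}$ be the increasing bijection for $<_i$. Take a large integer $M$,
and for a word $u=u_1\dots u_d$ put
$$W_j(u)=\sum_{i=1}^dM^{2(j-d+i)}\,\nu_{j-d+i}(u_i).$$
Then $0<W_j(u)\le2nM^{2j}$. If $v<_ju$ and $l$ is the last place where these words differ, then
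\begin{equation}\label{wt}
 \tfrac12M^{2l}\le W_j(u)-W_j(v)\le2nM^{2l}.
\end{equation}

Consider a thread, scaled so that $f_i=m_i+\sum_{u\ne m_i}c_{i,u}u$. For an interval $I$, let
$\beta(I)$ be its first element and $m_I$ its monomial. Put
$$f=\sum_I\tau^{M^{2\beta(I)-1}}\Bigl(m_I+\sum_{i\in I}\ \sum_{u\ne m_I}
   c_{i,u}\,\tau^{W_i(u)-W_i(m_I)}u\Bigr).$$
Fix $j$, say $j\in I$, and write $m=m_I$, $\beta=\beta(I)$. Let $f^{(j)}$ be obtained from $f$ by
replacing each word $u$ with $\tau^{W_j(m)-W_j(u)-M^{2\beta-1}}u$. We claim that $f^{(j)}$ has
coefficients in $K[\tau]$ and is congruent to $f_j$ modulo $\tau$.

The summand $m_I$ acquires the exponent zero. A summand with index $i\in I$ acquires the exponent
$$\bigl(W_i(u)-W_i(m)\bigr)-\bigl(W_j(u)-W_j(m)\bigr),$$
where the first bracket is positive. This exponent is zero for $i=j$. It is positive for $i<j$
by~(a), and for $i>j$ by~(\ref{wt}). By~(b), the exponent of a summand from an earlier interval
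is at least $\frac12M^{2j}-M^{2j-1}>0$. For a later interval it is at least
$M^{2j+1}-2nM^{2j}-M^{2j-1}>0$. This proves the claim.

Let $R$ be defined by the forms $f$, one for each thread. The linear automorphism
$u\mapsto\tau^{-W_q(u)}u$ of $F_q$ takes $F_{j-d}fF_{q-j}$ to $F_{j-d}f^{(j)}F_{q-j}$. Since $Q=0$,
the elements $vf^{(j)}v'$, where $v,v'$ are words of lengths $j-d$ and $q-j$, span $F_q$ modulo
$\tau$. Hence they span it over $K(\tau)$, and $R_q=0$.
\end{proof}

\section{A matrix without zero minors}\label{smatrix}

Write $[N]=\{0,\dots,N-1\}$. Let $N_0,\dots,N_{q-1}\le n$ be positive integers that are nonzero
in $k$, and consider a vector space with the basis $D=[N_0]\times\dots\times[N_{q-1}]$. We call an
operator on it {\it elementary} if it is of one of two kinds:

1) it acts on one coordinate $t_i$ by an arbitrary $N_i\times N_i$ matrix;

2) it multiplies each basis vector $t$ by a scalar that depends only on one coordinate $t_i$ and
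on one binary digit of another coordinate $t_l$.

\begin{prop}\label{matrix}
Over the field $\overline k(\eta)$, there is a product $C$ of $O(\log n)$ elementary operators
all of whose minors, of all sizes, are nonzero.
\end{prop}

\begin{proof}
Let $\omega\in\overline k$ be a primitive root of unity of order $N=N_0\cdots N_{q-1}$. Consider the
two bijections $D\to[N]$ given by
$$\alpha(t)=\sum_it_i\,N_0\cdots N_{i-1},\qquad
  \alpha^*(t)=\sum_lt_l\,N_{l+1}\cdots N_{q-1},$$
and the matrix $\Phi_{t',t}=\omega^{\alpha(t')\alpha^*(t)}$. We factor it as in~\cite{ct}. For $l<i$,
the coefficient of $t'_it_l$ in $\alpha(t')\alpha^*(t)$ is divisible by $N$. Therefore
$$\Phi_{t',t}=\prod_{i\le l}\omega_{il}^{\,t'_it_l}$$
for certain powers $\omega_{il}$ of $\omega$. To apply $\Phi$, take $i=0,\dots,q-1$ in turn. Act on the
$i$-th coordinate by the matrix $(\omega_{ii}^{\,t'_it_i})$, and then multiply by
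$\omega_{il}^{\,t'_it_l}$ for each $l>i$. Expanding $t_l$ in binary splits each of these
multiplications into $O(\log n)$ elementary operators.

The transpose of an elementary operator is elementary. The diagonal matrix $\Delta$ with entries
$\eta^{\alpha(t)}$ is a product of $q$ elementary operators. So $C=\Phi^T\Delta\Phi$ is a product of
the required length, and
$$C_{t',t}=\sum_{a=0}^{N-1}\omega^{a\alpha^*(t')}\,\eta^a\,\omega^{a\alpha^*(t)}.$$
By the Cauchy--Binet formula, the coefficient of $\eta^{m(m-1)/2}$ in an $m\times m$ minor of $C$ is
the product of two Vandermonde determinants, each in distinct powers of $\omega$. It is nonzero.
\end{proof}

\section{Rounding}\label{snum}

Let $s$ and $r$ be as in Proposition~\ref{crit}. Put
$$u_j=\frac{a_j(s)}{a_{j-1}(s)},\qquad
  \xi_{j,d}=\frac{s_d}{u_{j-d+1}\cdots u_{j-1}}\quad(2\le d\le j\le q),$$
and $\xi_{j,d}=0$ for $d>j$. By~(\ref{rec}), $u_j=n-\sum_d\xi_{j,d}$. Since $u_q=0$, there is a degree
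$e$ with $\xi_{q,e}\ge n/q$. We fix this $e$ from now on.

Let $E$ be a positive integer. We define integer versions of these numbers recursively, starting from
$p_1=n$:
$$\pi_{j,d}=p_{j-d+1}\cdots p_{j-1},\qquad
  \zeta_{j,d}=\lfloor s_d/\pi_{j,d}\rfloor,\qquad p_j=n-\sum_d\zeta_{j,d},$$
with the single exception that $\zeta_{e,e}=\lfloor s_e/\pi_{e,e}\rfloor-E$. Again $\zeta_{j,d}=0$ for
$d>j$. For $d\le j$, put
$$\delta_{j,d}=r_d-\pi_{j,d}\,\zeta_{j,d}.$$

\begin{prop}\label{num}
There is $c=c(q)\in(0,1)$ such that, for $n$ large in terms of $q$ and $E$:

(i) $0\le\zeta_{j-1,d}\le\zeta_{j,d}$, and $\zeta_{j,e}-\zeta_{j-1,e}\ge cn$ for $e\le j\le q$;

(ii) $p_j\ge cn$ for $j<q$, and $cE\le p_q=O(E)$;

(iii) $0\le\delta_{j,d}\le n^{d-1}$ for $(j,d)\ne(e,e)$, and $0\le\delta_{e,e}\le(E+1)n^{e-1}$.
\end{prop}

\begin{proof}
For $d\le j<q$ we have
\begin{equation}\label{ratio}
 \xi_{j+1,d}=\xi_{j,d}\,u_{j-d+1}/u_j.
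\end{equation}
By induction, $u_j$ is non-increasing and $\xi_{j,d}$ is non-decreasing in $j$. For $2\le j<q$, summing
(\ref{ratio}) over $d$ gives $n\ge n-u_{j+1}\ge(n-u_j)u_{j-1}/u_j$. So $1/u_j\le1/u_{j-1}+1/n$, and
$$u_j\ge n/q\quad\mbox{for } j<q.$$
Put $c_0=q^{-q}$. By~(\ref{ratio}) and the choice of $e$, we have $\xi_{e,e}\ge c_0n$. For $e\le j<q$,
$$\xi_{j+1,e}-\xi_{j,e}=\frac{\xi_{j,e}}{u_j}(u_{j-e+1}-u_j)
  \ge c_0(u_{j-1}-u_j)\ge c_0(\xi_{j,e}-\xi_{j-1,e}).$$
Hence $\xi_{j,e}-\xi_{j-1,e}\ge c_0^qn$ for $e\le j\le q$. Take $c=c_0^q/2$.

We have $s_d/\pi_{j,d}=\xi_{j,d}\prod_{j-d<i<j}(u_i/p_i)$, where $\xi_{j,d}\le n$ and $u_i\ge n/q$. By
induction on $j$, this gives
$$0\le\xi_{j,d}-\zeta_{j,d}=O(E),\qquad 0\le p_j-u_j=O(E).$$
In particular, $\zeta_{e,e}\ge0$ for large $n$. If $p_1\ge\dots\ge p_j$, then $\pi_{j+1,d}\le\pi_{j,d}$ for
$d\le j$, so $\zeta_{j+1,d}\ge\zeta_{j,d}$ for all $d$, and $p_{j+1}\le p_j$. This proves (i) and (ii),
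except for the lower bound on $p_q$. For that bound, note that $p_e-u_e\ge E$ and, for $e\le j<q$,
$$p_{j+1}-u_{j+1}\ge\xi_{j+1,e}\,(1-u_j/p_j)\ge c_0(p_j-u_j).$$
Finally, (iii) follows from
$\lfloor s_d/\pi_{j,d}\rfloor\le r_d/\pi_{j,d}\le\lfloor s_d/\pi_{j,d}\rfloor+1$.
\end{proof}

\section{Construction of the chain}\label{sconstr}

We work over $K=\overline k(\eta,\mu)$, where $\eta,\mu$ are indeterminates. Juxtaposition of sets of
words denotes the set of concatenations.

\subsection{The shape of the relations}

Put $c_1=(c/2)^q/4$ and $\kappa=\lceil c_1^{-q}\rceil$. Choose an integer $P$, nonzero in $k$, with
$c_1n\le P\le2c_1n$. Then
\begin{equation}\label{P}
 n^i\le\kappa P^i\quad(0\le i\le q),\qquad 2P\le(c/2)^qn.
\end{equation}
Define the following constants, in this order:
\begin{gather*}
\lambda_j=\kappa\Bigl(2+q\sum_{2\le i<j}\lambda_i\Bigr)\quad(2\le j\le q),\qquad
E=\lceil q\lambda_q/c\rceil,\\
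\lambda'_j=\kappa\Bigl(E+1+q\sum_{e\le i<j}\lambda'_i\Bigr)\quad(e\le j\le q).
\end{gather*}
We apply Proposition~\ref{num} with this $E$, so that $q\lambda_q\le p_q=O(1)$.

Choose sets $X=Y_1\supset Y_2\supset\dots\supset Y_q$ and partitions
$X\setminus Y_j=\bigsqcup_{d\le j}Z_{j,d}$ with
$$|Y_j|=p_j,\qquad|Z_{j,d}|=\zeta_{j,d},\qquad Z_{j-1,d}\subset Z_{j,d}.$$
We say that the letters of $Y_{j-1}\setminus Y_j$ {\it leave} at the place $j$. The words of
$Y_1Y_2\cdots Y_j$ are called {\it normal}. A {\it left side} of degree $d$ ending at $j$ is a word
$$wx,\qquad w\in Y_{j-d+1}\cdots Y_{j-1},\quad x\in Z_{j,d}.$$
There are $\pi_{j,d}\zeta_{j,d}$ of them. The $r_d$ forms of degree $d$ ending at $j$ will be:

1) a {\it rule} $wx-\mu\,\theta_j(wx)$ for each left side, where $\theta_j(wx)$ is a form of degree $d$ over
$\overline k(\eta)$;

2) $\delta_{j,d}$ {\it extra monomials}.

\noindent We put $\theta_j(wx)=0$ unless another value is specified below.

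\subsection{Special letters}

Choose $h=O(1)$, nonzero in $k$, with $h\ge q\lambda'_q$ and $h\ge\kappa^{q-e+1}p_q$. In
subsection~\ref{machine} we shall use $O(\log n)$ {\it states}, each of which faces either left or right.
To each place $j$ we assign a set $L_j$ of {\it special letters}, consisting of:

\begin{itemize}
\item {\it unprimed marks}, for $2\le j\le q$: sets $\Lambda_{j,d}$ of size $\lambda_j$, one for each
      $2\le d\le j$;
\item {\it primed marks}, for $e\le j<q$: sets $\Lambda'_{j,d}$ of size $\lambda'_j$, one for each
      $2\le d\le j$;
\item {\it relay letters}, for $e-1\le j<q$: a set $\Gamma_j$ whose size is $\kappa$ times the total number
      of marks of all places;
\item {\it output letters}, for $e\le j<q$: a set $\Omega_j$ of size $\kappa^{q-j}p_q$;
\item {\it heads}, for $e\le j<q$: a letter $\ell_j(\sigma,t)$ for each state $\sigma$ and each $t\in[h]$;
\item {\it storage letters}, for $e<j\le q$: a set $S_j=\{x_j(t)\mid t\in[P]\}$.
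\end{itemize}

All these letters are distinct, and they are placed as follows. The storage letters and the left-facing heads
of the place $j$ leave at $j$. The other special letters of a place $j<q$ leave at $\max(j+1,e)$. A special
letter that leaves at $i$ belongs to $Z_{i,e}$. The marks of the place $q$ lie in $Y_q$, and we add the rest
of $Y_q$ to $L_q$. Finally, choose a set $U=\{y(t)\mid t\in[P]\}$ of non-special letters that leave at $q$. We
call them {\it plain}.

These choices are possible for large $n$. Each set $Z_{i,e}\setminus Z_{i-1,e}$ with $e\le i\le q$ has at
least $cn$ letters and must hold at most $2P+O(\log n)$ of them, and $p_q\ge q\lambda_q$.

\subsection{Rules for marked words}

A left side $wx$ is {\it marked} if some letter of $w$ is a mark of the place where that letter stands. It is
{\it primed} if there is exactly one such letter and this mark is primed. The other marked left sides are
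{\it unprimed}. Primed left sides ending at $j$ exist only for $j>e$.

Fix $j$ and $d$. Only $O(n^{d-2})$ left sides contain two marks. So, for large $n$, the numbers of unprimed and
of primed left sides are at most
$$n^{d-1}\Bigl(1+q\sum_{i<j}\lambda_i\Bigr)\qquad\mbox{and}\qquad n^{d-1}\,q\sum_{i<j}\lambda'_i.$$
Choose disjoint subsets $J_2,\dots,J_q\subset[h]$ of size $\lambda'_q$, and let $\sigma_{\rm in}$ be the initial
state. By~(\ref{P}), there is an injective map $\psi$ on the marked left sides that sends

1) the unprimed ones to $U^{d-1}\Lambda_{j,d}$;

2) the primed ones to $U^{d-1}\Lambda'_{j,d}$, if $j<q$;

3) the primed ones to $U^{d-2}\,\ell_{q-1}(\sigma_{\rm in},J_d)\,S_q$, if $j=q$.

For $(j,d)\ne(e,e)$, take the extra monomials to be distinct words of $U^{d-1}\Lambda_{j,d}$ outside the image of
$\psi$. For $j=d=e<q$, take distinct words of $U^{e-1}\Lambda'_{e,e}$. There is room for them by
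Proposition~\ref{num}(iii). If $e=q$, the extra monomials of degree $q$ will be normal words chosen in
Proposition~\ref{zero}.

Let $wx$ be marked. If $j<e$, or if the last letter of $w$ lies in $L_{j-1}$, put
$$\theta_j(wx)=\psi(wx).$$
By~(\ref{P}), the remaining words $w$ admit an injection $\iota$ into $U^{d-2}\Gamma_{j-1}$. For them put
$$\theta_j(wx)=\iota(w)x,\qquad\theta_j(\iota(w)x)=\psi(wx).$$
Here $\iota(w)x$ is an unmarked left side, so there is no conflict. This detour will be needed only for
Proposition~\ref{threads}. In both cases,
\begin{equation}\label{psi}
 wx\equiv\mu\,\psi(wx)\quad\mbox{or}\quad wx\equiv\mu^2\psi(wx)
\end{equation}
modulo the rules of degree $d$ ending at $j$.

\subsection{The machine}\label{machine}

This subsection is needed only if $e<q$. Apply Proposition~\ref{matrix} to $D=[h]\times[P]^{q-1}$. For
$e\le j<q$, a state $\sigma$, and $t=(t_0,\dots,t_{q-1})\in D$, define the {\it configuration}
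$$\langle j,\sigma,t\rangle=y(t_1)\cdots y(t_{j-1})\;\ell_j(\sigma,t_0)\;x_{j+1}(t_j)\cdots x_q(t_{q-1}).$$
If $\sigma$ faces right, the subword of length $e$ ending at $j+1$ is a left side. If $\sigma$ faces left, the
subword of length $e$ ending at $j$ is a left side. We call this subword the {\it window}.

By prescribing $\theta$ on the window, we can replace a configuration by any linear combination of
configurations that agree with it outside the window. The combination may depend on the contents of the window
only. In one such step we can change the state and apply a linear map to the coordinates recorded in the window.
We can also move the head one place in the direction it faces, within the range $e\le j<q$.

Every coordinate is recorded in some window. Namely, $t_0$ always is; $t_1,\dots,t_{e-1}$ are when the head is at
$e$ and faces left; and $t_j$ is when the head is at $j$ and faces right. So an elementary operator of the first
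kind takes $O(1)$ steps. For the second kind, the head goes to $t_l$ and copies the required binary digit into
its state. It then goes to $t_i$, multiplies by the scalar, and resets the stored digit to zero. This also takes
$O(1)$ steps.

We carry out the factors of $C$ one after another. A state consists of the number of the current step and one
binary digit, so there are $O(\log n)$ states. The position and the direction of the head at each step are fixed
in advance. The step number increases, so no left side receives two different instructions. We start at the place
$q-1$ in the state $\sigma_{\rm in}$ and finish at the place $e$ in a left-facing state $\sigma_{\rm out}$. If $g$
is the number of steps, then in $Q$
\begin{equation}\label{run}
 \langle q-1,\sigma_{\rm in},t\rangle=\mu^g\sum_{t'\in D}C_{t',t}\,\langle e,\sigma_{\rm out},t'\rangle.
\end{equation}

It remains to turn the final configurations into normal words. Put
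\begin{gather*}
G_j=U^{e-2}\Omega_j\quad(e\le j<q),\qquad G_q=Y_{q-e+2}\cdots Y_q,\\
I_e=U^{e-1}\ell_e(\sigma_{\rm out},[h]),\qquad I_j=G_{j-1}S_j\quad(e<j\le q).
\end{gather*}
The elements of $I_j$ are left sides of degree $e$ ending at $j$. By~(\ref{P}) and the choice of $h$ and
$|\Omega_j|$, we have $|I_j|\ge n|G_j|$. Let $\theta_j$ map some subset of $I_j$ bijectively onto $Y_{j-e+1}G_j$,
and the rest of $I_j$ to zero. Applying $\theta_e,\dots,\theta_q$ in turn, we obtain a subset $D'\subset D$ and a
bijection $\rho:D'\to Y_1\cdots Y_q$ such that in $Q$
\begin{equation}\label{out}
 \langle e,\sigma_{\rm out},t'\rangle=
 \begin{cases}\mu^{q-e+1}\rho(t'),&t'\in D',\\ 0,&t'\notin D'.\end{cases}
\end{equation}

The left sides used in this subsection contain no marks and no relay letters, so they differ from those used
before. Each of them, if it ends at the place $j$, has its last letter in $L_j$.

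\section{Proof of the theorem}\label{sproof}

\begin{prop}\label{zero}
The chain has $Q=0$, for a suitable choice of the extra monomials of degree $q$ in the case $e=q$.
\end{prop}

\begin{proof}
First, $Q$ is spanned by normal words. Indeed, in any other word the first letter outside the corresponding set
$Y_j$ is the end of a left side. This gives one relation for each non-normal word. Modulo normal words, these
relations form a square matrix $1-\mu\Theta$ with $\Theta$ defined over $\overline k(\eta)$. This matrix is
invertible.

Next we define sets $B_j$ of normal words of length $j$, for $0\le j<q$, with the following properties.

\begin{enumerate}
\item[(A)] For $j\ge1$, we have $B_j\subset B_{j-1}Y_j$, and every word of $B_{j-1}Y_j\setminus B_j$ ends with a
mark of the place $j$. If this mark is primed, all other letters of the word are plain.
\item[(B)] If $v$ is a normal word of length $j$ outside $B_j$, then $vF_{q-j}$ vanishes in $Q$.
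\item[(C)] $|B_j|=a_j(r)$.
\end{enumerate}

Let $B_0$ consist of the empty word, and let $B_1=X$. Let $2\le j\le q$, and suppose that the earlier sets are
defined. A {\it source} at $j$ consists of a degree $d\le j$, a word $v\in B_{j-d}$, and one of the following:

1) an extra monomial $m$ of degree $d$ ending at $j$;

2) a left side $wx$ of degree $d$ ending at $j$, such that $vw\notin B_{j-1}$.

\noindent In the second case $wx$ is marked, by~(A). The {\it image} of the source is the word $vm$ or
$v\psi(wx)$, respectively. By~(B) and~(\ref{psi}), every image multiplied by $F_{q-j}$ vanishes in $Q$.

Write $a_i=a_i(r)$. Every word of $B_{j-1}$ begins with a word of $B_{j-d}$, so the number of sources is
\begin{equation}\label{count}
\begin{split}
\sum_d\Bigl(a_{j-d}\,\delta_{j,d}+(a_{j-d}\,\pi_{j,d}-a_{j-1})\,\zeta_{j,d}\Bigr)
 &=\sum_dr_da_{j-d}-(n-p_j)a_{j-1}\\
 &=p_ja_{j-1}-a_j.
\end{split}
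\end{equation}

If a source has a primed left side, then its word $v$ is plain. To see this, take the shortest beginning of $vw$
that is outside the corresponding set $B_i$. It ends inside $w$, and its last letter is a mark of the place $i$.
The only such mark in $w$ is primed, so (A) applies.

Let $j<q$. By~(A), appending a plain letter to a word of $B_{i-1}$ gives a word of $B_i$ for $i<j$. Hence all
images lie in $B_{j-1}Y_j$. They are pairwise different, since the last letter determines $d$, and $\psi$ is
injective and avoids the extra monomials. Let $B_j$ be the complement of the set of images in $B_{j-1}Y_j$.
Then (B) is clear and (C) follows from~(\ref{count}). An image ends with a primed mark only if its source has a
primed left side, or if it is an extra monomial with $j=d=e$. In the first case $v$ is plain and in the second it
is empty. This proves~(A).

Now let $j=q$. If $e<q$, let $T$ be the set of sources with primed left sides. If $e=q$, let $T$ be the set of
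sources given by the $\delta_{q,q}$ extra monomials still to be chosen. As before, the images of the other sources
are distinct words of $B_{q-1}Y_q$. Let $H$ be their complement in $B_{q-1}Y_q$. Every normal word outside $H$
vanishes in $Q$, and~(\ref{count}) gives
$$|H|-|T|=a_q\le0.$$
If $e=q$, we include all of $H$ among the extra monomials, and we are done.

Let $e<q$. The images of the sources in $T$ are $|T|$ distinct configurations
$\langle q-1,\sigma_{\rm in},t\rangle$, since their words $v$ are plain and the sets $J_d$ are disjoint. They vanish
in $Q$. By~(\ref{run}) and~(\ref{out}), for each of these $t$ we have
$$\sum_{v\in H}C_{\rho^{-1}(v),\,t}\;v=0\quad\mbox{in }Q.$$
By Proposition~\ref{matrix}, this system has rank $\min(|H|,|T|)=|H|$. So all words of $H$ vanish too.
\end{proof}

\begin{prop}\label{threads}
For suitable orders $<_1,\dots,<_q$, the forms of each degree $d$ in the chain can be distributed into $r_d$
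threads.
\end{prop}

\begin{proof}
Define the {\it rank} of a letter as follows. The letters of $L_j$ have rank $0$ if $j<e$ and rank $2j$ if
$j\ge e$. A non-special letter that leaves at $j$ has rank $2j-1$. Let $<_j$ be any linear order in which $L_j$
lies above all other letters, and the other letters are arranged by increasing rank.

By construction, an extra monomial ending at $j$ has its last letter in $L_j$. The same holds for every monomial of
a rule whose left side $wx$ has $x\in L_j$. If $x\notin L_j$, then one of three cases occurs:

\begin{enumerate}
\item[(1)] $\theta_j(wx)=0$;
\item[(2)] $\theta_j(wx)$ is a word with last letter in $L_j$, and either $j<e$ or the last letter of $w$ is in
$L_{j-1}$;
\item[(3)] $\theta_j(wx)=\iota(w)x$, where $j\ge e$ and the last letter of $w$ is not in $L_{j-1}$.
\end{enumerate}

\noindent In each case $wx$ is the $<_j$-smallest monomial of its rule.

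Fix $d$. For each $j>d$ we match the forms ending at $j$ bijectively with those ending at $j-1$. Call a rule ending
at $j$ {\it old} if $x\in Z_{j-1,d}\setminus L_{j-1}$. Since the sets $Y_i$ decrease, its word $wx$ is also a left
side ending at $j-1$. We match these two rules. Both have the smallest monomial $wx$.

Next consider the rules ending at $j$ with $x\in L_{j-1}$. They occur only for $d=e$, and there are at most
$2Pn^{e-1}$ of them. We match them with rules $w'x'$ ending at $j-1$ such that no letter of $w'x'$ is a special
letter of its own place, and the last letter of $w'$ lies in $Y_{j-2}\setminus Y_{j-1}$. Such rules have
$\theta_{j-1}(w'x')=0$ and are not matched with old rules. By Proposition~\ref{num}, each of their letters can be
chosen in at least $cn/2$ ways. Since $(cn/2)^e\ge2Pn^{e-1}$ by~(\ref{P}), there are enough of them. The remaining
forms are matched arbitrarily.

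We obtain $r_d$ sequences $f_d,\dots,f_q$. In each of them, start a new interval at every $j>d$ for which $f_j$ is
not an old rule. Let us check the conditions of Definition~\ref{thread}.

(a) Let $i<j$ lie in one interval, with the monomial $wx$ and with $\theta_i(wx)\ne0$. Then $x\notin L_i$. If
$i<e$, the last letter of $\theta_i(wx)$ lies in $L_i$ and has rank zero. The letter $x$ is not special, because
$d<e$. So $\theta_i(wx)<_jwx$.

Let $i\ge e$. The last letter of $w$ lies in $Y_{j-1}\subset Y_i$, and $Y_i$ does not meet $L_{i-1}$. Hence we are
in case~(3). Since $j-1\ge e$, every letter of $Y_{j-1}$ has rank at least $2j-2$. The last letter of $\iota(w)$
lies in $L_{i-1}$ and has rank at most $2i-2$. So $\iota(w)x<_jwx$.

(b) Let the interval containing $j$ start at $\beta>i$, and let $x$ be the last letter of its monomial. The last
letters of the monomials of $f_i$ lie in $(X\setminus Y_i)\cup L_i$. So they have rank at most $2i$ and do not
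belong to $L_j$. There are three possibilities for $x$.

If $x\in L_\beta$, the interval consists of $\beta$ alone, and $L_\beta$ is at the top of $<_\beta$. If $x$ is not
special, it leaves at $\beta$ and has rank $2\beta-1>2i$. Otherwise $x\in L_{\beta-1}$ and $d=e$, so $x$ has rank
$2\beta-2$. This exceeds $2i$ if $i<\beta-1$. If $i=\beta-1$, then by our matching $f_i$ is a single word $w'x'$
with $x'\notin L_i$, and $x'$ has rank less than $2i$. In all cases (b) holds.
\end{proof}

Propositions~\ref{zero}, \ref{threads} and~\ref{glue} give Proposition~\ref{crit}. This completes the proof of
Theorem~\ref{main}.

\section{Anick's conjecture and nilpotency}\label{scor}

\begin{corollary}\label{whole}
Let $m\ge2$ and $\varepsilon>0$, and let $n$ be large in terms of $m$ and $\varepsilon$. If
$$r\ge\Bigl(\frac{(m-1)^{m-1}}{m^m}+\varepsilon\Bigr)n^m,$$
then a generic algebra with $n$ generators and $r$ relations of degree $m$ has the Hilbert series
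$[(1-nz+rz^m)^{-1}]$. In particular, Anick's conjecture holds for $r\ge(\frac14+\varepsilon)n^2$.
\end{corollary}

\begin{proof}
Put $\gamma=(m-1)^{m-1}m^{-m}+\varepsilon$. The polynomial $1-z+\gamma z^m$ has no positive root. By Pringsheim's
theorem, its inverse has a non-positive coefficient in some degree $q=q(m,\varepsilon)$. The same is then true of
the inverse of $1-nz+\gamma n^mz^m$. By~(\ref{mon}), $b_q(r)=0$, and Theorem~\ref{main} determines the whole series.
\end{proof}

\begin{corollary}\label{nilp}
Let $q\ge2$ and $n\ge n_0(q)$. The least number of relations of a quadratic algebra with $n$ generators and $R_q=0$
is
$$\Bigl\lceil\frac{n^2}{4\cos^2\frac{\pi}{q+1}}\Bigr\rceil.$$
\end{corollary}

\begin{proof}
For $r\le n^2/4$ all $a_j(r)$ are positive. For $r>n^2/4$, write $n=2\sqrt r\cos\vartheta$ with $0<\vartheta<\pi/2$.
Then $a_j(r)=r^{j/2}\sin((j+1)\vartheta)/\sin\vartheta$. So $b_q(r)=0$ exactly when $(q+1)\vartheta\ge\pi$.
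\end{proof}

We can also locate the third homology $H_3(R)={\rm Tor}_3^R(k,k)$.

\begin{corollary}
Let $n$ be large in terms of $\varepsilon$, and let $R$ be a generic quadratic algebra with $r$ relations, where
$(\frac14+\varepsilon)n^2\le r\le n^2$. Let $t$ be the largest degree with $R_t\ne0$. Then $H_3(R)_j=0$ unless $j=t+1$
or $j=t+2$.
\end{corollary}

\begin{proof}
The minimal resolution of $k$ begins with $R[-2]^r\to R[-1]^n\to R$. By Corollary~\ref{whole}, the kernel of the
first map has dimension $b_j-nb_{j-1}+rb_{j-2}$ in degree $j\ge2$. This number is zero for $j\le t$ and for $j>t+2$.
\end{proof}

For $k=\mathbb C$ and quadratic relations, $\dim R_q$ is the dimension of the space of zero-energy states of a chain
of $q$ spins of dimension $n$, with the same projector of rank $r$ on each pair of neighbours. The
recurrence~(\ref{rec}) appears in~\cite{mov} for independent generic projectors, where the rank assumption behind it
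is verified for $r\le n^2/4$. Theorem~\ref{main} gives this dimension for translation-invariant generic chains, for
all $r$, when $n\ge n_0(q)$.

\section{Open questions}\label{squest}

\begin{quest}
Can $n_0(q)$ be chosen independently of $q$ for quadratic relations?
\end{quest}

This is Anick's conjecture for all large $n$. Our construction uses new special letters at every place, so it
requires $q$ to be small compared with $n$.

\begin{quest}
Is the bound in Theorem~\ref{main} attained over a fixed finite field for all large $n$?
\end{quest}

\begin{quest}
Is there an analogue of Theorem~\ref{main} for graded Lie algebras with generic relations?
\end{quest}

\end{document}
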